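\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Memory of the Nonlinear Quasi-Isotropic Universe in the Inflationary Tensor Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the super-horizon spectrum of gravitons on the exact quasi-isotropic solution of the de Sitter phase. The background has no symmetry. It is fixed by a frozen three-metric $h_{ij}$ and by a transverse traceless tensor $\vartheta_{ij}$, the coefficient of the metric correction decaying as $a^{-3}$, and neither is assumed small. All modes are quantized, without factorizing their time and space dependence, in an arbitrary Hadamard state. We show that the attainable tensor covariances are exactly the strictly positive kernels that differ from a state-independent operator by a smooth kernel. The tensor $\vartheta_{ij}$ first enters this operator at relative order $k^{-6}$, and we find that term in closed form. It raises the intensity in every direction and polarizes the waves linearly. As a consequence, for given $h_{ij}$, the tensor spectrum determines $\vartheta_{ij}(\mathbf x)$ at every point up to a sign, while the sign is lost to all orders in $1/k$. The scalar spectrum has the same property.
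\end{abstract}

\maketitle

\section{Introduction}

Inflation drives the Universe towards isotropy. Classical distortions of the expansion die out, and quantum correlators at a fixed physical scale approach those of the Bunch--Davies vacuum \cite{Hollands,Kaloper}. It is natural to ask what the perturbations frozen at a fixed comoving scale retain of the earlier geometry.

A suitable framework is the quasi-isotropic solution of Lifshitz and Khalatnikov \cite{LK}, in which the spatial metric is expanded in functions of time with inhomogeneous coefficients. Its inflationary version was studied in \cite{Starobinsky,IM}, and in vacuum it is known to describe exact solutions \cite{FG,Friedrich86,Hintz}.

Bortolotti and Montani \cite{BM} wrote the tensor correction as $\eta(t)\vartheta_{ij}(\mathbf x)$ and quantized only the amplitude $\eta$. They obtained a standard scalar spectrum and a tensor spectrum shaped by $\vartheta_{ij}$, and concluded that pre-inflationary information can survive. Their analysis is linear in $\vartheta_{ij}$ and uses the ground state. It also postulates that the factorization holds at the quantum level, so that the profile is kept fixed by assumption.

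Other results concern homogeneous models. The perturbation equations of Bianchi I inflation are given in \cite{GCP,PPU}, and tensor spectra were estimated in \cite{KM11}. A $k^{-6}$ correction for a scalar field in the axisymmetric adiabatic vacuum was found in \cite{KM12}, and the ambiguity of the initial state was stressed in \cite{BPM}. Recently, quantum Bianchi IX anisotropies were shown to affect the curvature spectrum through their variance \cite{DM}.

On the mathematical side, the Dirichlet-to-Neumann map of a scalar field determines the metric near the boundary of asymptotically hyperbolic \cite{JSB,GSB} and anti-de Sitter \cite{EUW} Einstein spaces. We borrow from these works the idea of reading the geometry from a symbol. A cosmological spectrum carries less information, since it misses the phase of the wave function and depends on an unknown state. Our construction of states follows the pseudodifferential method of \cite{Junker,GW}. Scalar Hadamard states built from data at de Sitter infinity appear in \cite{VW}.

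Here we turn the survival of the quasi-isotropic profile into a theorem. The background is an exact inhomogeneous solution, all graviton modes are quantized, and the state may be mixed or non-gaussian. We obtain three results:
\begin{enumerate}
\item a necessary and sufficient condition for a kernel to be a frozen tensor covariance, Eq.~\eqref{W};
\item the leading imprint of $\vartheta_{ij}$ on the spectrum, Eqs.~\eqref{PT} and \eqref{QT}, which is the same in every state;
\item the recovery of $\vartheta_{ij}(\mathbf x)$, point by point, up to a sign that cannot be recovered.
\end{enumerate}
Thus the memory is unavoidable, and it contains the spatial pattern itself rather than only its Fourier modulus.

Section~\ref{sec:QI} presents the background and Sec.~\ref{sec:semi} the class of states. In Sec.~\ref{sec:action} we identify the canonical variables and write the dynamics in a form that is regular in the super-horizon limit. The results are derived in Sec.~\ref{sec:quantum} and discussed in Sec.~\ref{sec:end}.

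\section{Quasi-isotropic solution}\label{sec:QI}

Let space be a closed connected three-manifold, for instance a periodic box. We write
\begin{equation}\label{metric}
ds^2=\frac{1}{H^2\tau^2}\left[-d\tau^2+\gamma_{ij}(\tau,\mathbf x)dx^idx^j\right],
\end{equation}
with constant $H$ and $\tau<0$. The scale factor is $a=-1/H\tau$, and a prime denotes $\partial_\tau$. Define $\mathcal K=\frac12\gamma^{-1}\gamma'$ and $S^i_j=R^i_j-\frac14R\delta^i_j$, where the curvature is that of $\gamma$. With cosmological constant $3H^2$, the spatial Einstein equations are
\begin{equation}\label{evol}
\mathcal K'-\frac2\tau\mathcal K+(\tr\mathcal K)\mathcal K
+\frac{\tr\mathcal K^2-(\tr\mathcal K)^2}{4}+S=0,
\end{equation}
and the constraints are
\begin{equation}\label{constr}
\begin{split}
&R-\frac4\tau\tr\mathcal K+(\tr\mathcal K)^2-\tr\mathcal K^2=0,\\
&\nabla_i\mathcal K^i_j-\nabla_j\tr\mathcal K=0.
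\end{split}
\end{equation}
In a power series solution of \eqref{evol}, the coefficient of $\tau^j$ in $\gamma$ appears multiplied by $j(j-3)$. Hence
\begin{equation}\label{series}
\gamma_{ij}=h_{ij}+\tau^2S_{ij}[h]+\tau^3\vartheta_{ij}+\dots,
\end{equation}
and all higher coefficients are local functions of $h$ and $\vartheta$. The constraints require $\vartheta$ to be transverse and traceless (TT) with respect to $h$.

\subsection{Inflationary scenario}

We use the following results of Friedrich \cite{Friedrich86,Friedrich95,VK}. For every smooth $h$ and every smooth TT tensor $\vartheta$, there is a unique smooth solution with expansion \eqref{series} on some interval $|\tau|\le\tau_0$. In a conformal Gauss gauge, the Einstein equations reduce to a symmetric hyperbolic system that is regular at $\tau=0$. Its data are differential expressions in $h$ and $\vartheta$, and its constraints propagate by a linear homogeneous symmetric hyperbolic system.

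The metric \eqref{metric} is in such a gauge, because the Schouten tensor of $-d\tau^2+\gamma$ is $-\tau^{-1}\nabla\nabla\tau$, which annihilates $\partial_\tau$. Linearizing the two systems shows that the linearized problem is also well posed. Variations of $(h,\vartheta)$ that obey the linearized constraints determine a unique solution, continuously in Sobolev norms with a finite loss of derivatives. The data may therefore be distributions.

For flat $h$ we have $\gamma_{ij}=\delta_{ij}+\eta\vartheta_{ij}+O(\tau^5)$ with $\eta=\tau^3$. This is the form considered in \cite{BM}, completed to an exact solution. The frozen metric $h$ is the classical geometry left by inflation, and we regard it as known. The decaying tensor $\vartheta$ is what we wish to recover.

Equations \eqref{evol} and \eqref{constr} have two symmetries that we shall need. The dilation $(\tau,\mathbf x)\to(\lambda\tau,\lambda\mathbf x)$ acts on the data as
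\begin{equation}\label{dil}
h(\mathbf x)\to h(\lambda\mathbf x),\qquad
\vartheta(\mathbf x)\to\lambda^3\vartheta(\lambda\mathbf x).
\end{equation}
The reflection $\tau\to-\tau$ acts as $(h,\vartheta)\to(h,-\vartheta)$.

\section{Semiclassical approximation}\label{sec:semi}

In the WKB treatment of the Wheeler--DeWitt equation \cite{Vilenkin}, a small quantum subsystem evolves unitarily on a classical solution. We take the whole metric \eqref{metric} as that solution. The subsystem consists of the linear metric perturbation $u_{ij}=\delta\gamma_{ij}$ and the inflaton fluctuation $\varphi$. As in the de Sitter case of \cite{BM}, $\varphi$ is a massless minimally coupled field, decoupled from $u$.

We do not factorize $u$. Even in de Sitter space, a product $\eta(\tau)\vartheta_{ij}(\mathbf x)$ solves the wave equation only when $\vartheta$ is an eigentensor of the Laplacian.

We work in the Heisenberg picture with a state vector $\psi$, which is a purification if the state is mixed. Then $\hat u(\tau,\mathbf x)\psi$ is a distribution with values in the Hilbert space. Let $(\omega,\mathbf k)$ be dual to $(\tau,\mathbf x)$. We call $\psi$ a \emph{Hadamard state} if, for $\tau<0$,
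\begin{equation}\label{Had}
\mathrm{WF}(\hat u\psi)\cap\{\omega<0\}=\emptyset,
\end{equation}
where WF is the wave front set. In words, at very high wave number the field only creates quanta.

For $\varphi$, this is the usual Hadamard condition \cite{Radzikowski} in the form given in \cite{SVW}. For $u$, we adopt it as the definition in the gauge \eqref{metric}. Singularities at $\omega=0$ are allowed because the residual gauge modes lie there. Condition \eqref{Had} imposes the Minkowskian vacuum only asymptotically in $k$, and it leaves any finite set of modes free.

Below, the symbol $\equiv$ means equality up to smooth functions, or up to operators with smooth kernel. We use the standard calculus of pseudodifferential operators and the theory of first order hyperbolic equations \cite{Hormander}. The real part, imaginary part and transpose of an operator refer to its kernel in position space.

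\section{Action functional}\label{sec:action}

Up to a boundary term, the gravitational action of \eqref{metric} is
\begin{equation}\label{action}
\frac{1}{2\kappa_gH^2}\int\frac{d\tau\,d^3x}{\tau^2}\sqrt\gamma
\left[\tr\mathcal K^2-(\tr\mathcal K)^2+R\right],
\end{equation}
with $\kappa_g=8\pi G$. Its variation gives \eqref{evol}. By \eqref{series}, the momentum conjugate to $\gamma_{ij}$ is
\begin{equation}\label{mom}
\frac{\sqrt h}{2\kappa_gH^2}\Big[\frac{G^{ij}[h]}{\tau}
+\frac32(\vartheta^{ij}-h^{ij}\tr\vartheta)\Big]+O(\tau).
\end{equation}
The term with the Einstein tensor $G^{ij}$ is a functional gradient, so it drops out of the symplectic form. The second term is thus conjugate to $h_{ij}$.

\subsection{Gauge invariant variables}

Write $u=u_0+\tau^2u_2+\tau^3u_3+\dots$. The form \eqref{metric} is preserved by
\begin{equation}\label{gauge}
\delta\tau=\lambda\tau,\qquad
\delta x^i=\xi^i+\int_0^\tau\tau\gamma^{ij}\partial_j\lambda\,d\tau,
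\end{equation}
where $\lambda$ and $\xi^i$ depend only on $\mathbf x$. These transformations are generated by the constraints and shift $u_0$ by $\mathcal L_\xi h-2\lambda h$. By the York decomposition \cite{York}, we can use them to make $u_0$ a TT tensor.

Let $\Pi$ be the orthogonal projector on TT tensors.\footnote{If $h$ has conformal Killing vectors $\xi$, we also project out the finitely many smooth TT tensors obtained by varying $\vartheta$ under \eqref{gauge} with $\mathcal L_\xi h=2\lambda h$. Orthogonality of $q$ to them is the solvability condition of the linearized constraints, and orthogonality of $p$ fixes the remaining gauge. This changes $\Pi$ by a smooth kernel.} It is a pseudodifferential operator of order zero, whose principal symbol $\varpi$ projects on the two polarizations. The canonical pair is
\begin{equation}\label{qp}
q=u_0,\qquad p=\nu\,\Pi u_3,\qquad \nu=\frac{3}{4\kappa_gH^2}.
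\end{equation}
Indeed, the other terms in the variation of \eqref{mom} have the form $\vartheta q+q\vartheta$ and cancel in the symplectic form. The linearized constraints fix the rest of $u_3$:
\begin{equation}\label{E}
u_3=p/\nu+Eq,
\end{equation}
where $E$ is a real operator of order zero, linear in $\vartheta$.

The variable $q$ is the tensor perturbation frozen outside the horizon. Everything below also applies to $\varphi$, with $\Pi=1$, $E=0$ and $\nu=3/H^2$.

\subsection{Regular form of the dynamics}

The linearization of \eqref{evol}, with lowered indices, reads
\begin{equation}\label{lin}
u''-\frac2\tau u'+Bu'+Lu=0.
\end{equation}
Here $B$ is a matrix linear in $\gamma'$. The operator $L$ is twice the linearization of $S_{ij}$, plus a matrix quadratic in $\gamma'$. Since $\gamma'(0)=0$, both $B/\tau$ and $L'/\tau$ are smooth at $\tau=0$.

With $k=|\mathbf k|_\gamma$, the principal symbol of $L$ is
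\begin{equation}
\begin{split}
(\ell u)_{ij}={}&k^2u_{ij}+k_ik_j\tr u-2k_{(i}u_{j)l}k^l\\
&-\tfrac12\gamma_{ij}\left(k^2\tr u-u_{lm}k^lk^m\right).
\end{split}
\end{equation}
It equals $k^2$ on the two polarizations, annihilates $k_{(i}v_{j)}$, and maps $\gamma_{ij}$ to $k_ik_j$. So it is nilpotent on the complement of the polarizations. For $\varphi$, Eq.~\eqref{lin} holds with $B=\tr\mathcal K$ and $L=-\nabla^2$.

The singularity of \eqref{lin} at $\tau=0$ can be removed. Setting $u'=\tau\chi$ gives
\begin{equation}
\tau\chi'-\chi+\tau B\chi+Lu=0.
\end{equation}
Differentiating and dividing by $\tau$, we get
\begin{equation}
\chi''+B\chi'+\Big(L+B'+\frac B\tau\Big)\chi+\frac{L'}{\tau}u=0.
\end{equation}
Thus $\Phi=(u,\chi,\chi')$ obeys a system $\Phi'=\mathcal A\Phi$ with smooth coefficients, and
\begin{equation}\label{Phi0}
\Phi(0)=\big(q,\;L(0)q,\;3u_3\big).
\end{equation}

We say that a $3\times3$ block operator has order $m$ when its $(i,j)$ entry has order $m+i-j$. Then $\mathcal A$ has order one, with principal symbol
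\begin{equation}
\mathcal A_0=\begin{pmatrix}0&\tau&0\\0&0&1\\0&-\ell&0\end{pmatrix}.
\end{equation}
The eigenvalues are $0$ and $\pm ik$, the latter without Jordan blocks. The spectral projector of the eigenvalue $-ik$ is
\begin{equation}\label{P0}
P_0=\frac12\begin{pmatrix}-\tau/k^2\\ i/k\\1\end{pmatrix}
\begin{pmatrix}0&-ik&1\end{pmatrix}\varpi .
\end{equation}

\section{Quantum dynamics}\label{sec:quantum}

\subsection{Wave function of the perturbations}

\emph{Separation of frequencies.} Following the decoupling method of \cite{Taylor}, we construct an operator $P(\tau)$ with principal symbol $P_0$ such that
\begin{equation}\label{P}
P^2\equiv P,\qquad P'\equiv[\mathcal A,P].
\end{equation}
Suppose that $P^2-P$ has order $-n$, with leading symbol $e$, and that $P'-[\mathcal A,P]$ has order $1-n$, with leading symbol $g$. For $n=1$, this holds for any operator with principal symbol $P_0$. Split all matrices into blocks by means of $P_0$ and $1-P_0$.

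Since $P^2-P$ commutes with $P$, the symbol $e$ is block diagonal. Applying $\partial_\tau-[\mathcal A,\cdot\,]$ to $P^2-P$ gives
\[
g_{11}=-[\mathcal A_0,e]_{11},\qquad g_{22}=[\mathcal A_0,e]_{22}.
\]
Now add to $P$ a term of order $-n$ with symbol $r$. Take $r_{11}=-e_{11}$ and $r_{22}=e_{22}$, and fix the off-diagonal blocks by $[\mathcal A_0,r]=g$. This equation has a unique off-diagonal solution, because $\mathcal A_0$ has disjoint spectra on the two blocks.

Both errors then drop by one order, and no other $r$ achieves this. Asymptotic summation yields $P$, uniquely up to a smooth kernel.

For a solution $\Phi$, the part $\Phi^-=P\Phi$ obeys
\begin{equation}\label{minus}
\partial_\tau\Phi^-\equiv\mathcal A^-\Phi^-,\qquad
\mathcal A^-=\mathcal AP-i|D|(1-P),
\end{equation}
where $|D|$ is an operator with principal symbol $k$. The principal symbol of $\mathcal A^-$ is the scalar $-ik$. Hence $\Phi^-$ can be singular only at $\omega=-k$, and it is smooth at all times if it is smooth at one time.

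The remainder $(1-P)\Phi$ obeys a system with characteristic roots $\omega=0$ and $\omega=k$, so it has no singularities at $\omega<0$. Therefore $\Phi$ has no singularities at $\omega<0$ if and only if $\Phi^-(0)$ is smooth.

\emph{The condition at $\tau=0$.} By \eqref{P0}, the map $\Phi^-\mapsto\Pi\Phi^-_3$ has an injective symbol on the range of $P_0$. So it suffices to require that $\Pi\Phi_3^-(0)$ be smooth. From \eqref{E}, \eqref{Phi0} and \eqref{P0}, the leading symbols of this expression are
\[
\frac{3}{2\nu}\,p-\frac i2k^3q .
\]
The coefficient of $p$ is elliptic on TT tensors. Applying its parametrix, we obtain an operator $Z$ of order three such that
\begin{equation}\label{ann}
\psi\text{ is Hadamard}\iff(\hat p-Z\hat q)\psi\equiv0 .
\end{equation}
Its principal symbol is $\frac{i\nu}{3}k^3\varpi$. The same criterion applies to classical solutions, and this characterizes $Z$ up to a smooth kernel.

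\emph{Symmetry of $Z$.} Before the constraints are imposed, the action \eqref{action} defines an equal-time Poisson bracket $\mathcal J=\{\Phi,\Phi\}$. It is a matrix of differential operators, with at most a pole at $\tau=0$, and it obeys $\mathcal J'=\mathcal A\mathcal J+\mathcal J\mathcal A^t$. Since $\mathcal A$ is regular, there is no pole, and $\mathcal J(0)$ is the bracket given by \eqref{mom}.

The bracket of $\Phi^-$ with itself, $C=P\mathcal JP^t$, then satisfies
\[
C'\equiv\mathcal A^-C+C(\mathcal A^-)^t .
\]
If $C$ had a nonzero leading symbol $C_0$, the right side would contain $-2ikC_0$, one order above the left side. Hence $C\equiv0$.

Pure gauge solutions \eqref{gauge} are differential operators, smooth in $\tau$, applied to functions of $\mathbf x$. They are singular only at $\omega=0$, so $P$ annihilates them up to a smooth kernel. Thus $\Phi^-$ commutes with the constraints in the same sense, and its bracket with itself remains smooth after reduction to $(q,p)$.

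Since $p-Zq$ is obtained by applying a pseudodifferential operator to $\Phi^-(0)$, we conclude that
\begin{equation}\label{sym}
Z^t-Z=\{p-Zq,\;p-Zq\}\equiv0 .
\end{equation}
The associated wave functions are the gaussians $\exp(i\langle q,Zq\rangle/2\hbar)$, with $Z$ replaced by a symmetric representative having positive imaginary part.

\subsection{Power spectra of the perturbations}

Let $W=\langle\hat q\,\hat q\rangle$ be the frozen covariance of a Hadamard state. It is real and symmetric. It is also strictly positive, since $\hat q(\alpha)\psi=0$ would contradict the commutation relations for a nonzero TT test tensor $\alpha$.

Take the scalar product of \eqref{ann} with $\hat q\psi$, and keep the imaginary part. The commutation relations give
\begin{equation}
(\operatorname{Im}Z)\,W=\frac\hbar2\Pi+\mathcal R,
\end{equation}
where the kernel of $\mathcal R$ is smooth in its first argument. Hence $W-\frac\hbar2(\operatorname{Im}Z)^{-1}$ is smooth in its first argument, the inverse being a parametrix on TT tensors. By \eqref{sym}, it is also smooth in the second. Its distributional order in the other argument is fixed in both cases, so it is jointly smooth:
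\begin{equation}\label{W}
W\equiv W[h,\vartheta]:=\frac\hbar2(\operatorname{Im}Z)^{-1}.
\end{equation}

Conversely, let $W$ be real, symmetric and strictly positive on TT tensors, and let it satisfy \eqref{W}. Such kernels exist, because a symmetric parametrix has only finitely many nonpositive eigenvalues, with smooth eigentensors. Being elliptic and injective, $W$ has a pseudodifferential inverse. The operator
\[
\tilde Z=\tfrac12\operatorname{Re}(Z+Z^t)+\tfrac{i\hbar}{2}W^{-1}
\]
is symmetric and satisfies $\tilde Z\equiv Z$. The corresponding gaussian state has covariance $W$ and is Hadamard by \eqref{ann}. We have proved:

\medskip
\noindent\textbf{Result 1.} \emph{A real symmetric kernel on TT tensors is the frozen covariance of a Hadamard state if and only if it is strictly positive and satisfies \eqref{W}.}
\medskip

This specifies how far the tensor spectrum is free. Displacing a state by a smooth random classical solution, with any law having finite second moments in every Sobolev norm, adds a smooth kernel to $W$. An arbitrary smooth profile, gaussian or not, can thus appear as an additive term. The spectrum of \cite{BM} cannot be the whole spectrum of a Hadamard state, however: it has finite variance, whereas \eqref{W} has a logarithmically divergent one.

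We define the local spectrum $\mathcal P(\mathbf x,\mathbf k)$ as $k^3/2\pi^2$ times the symbol of $W$, with $k=|\mathbf k|_h$. For gravitons it is a matrix in the polarizations. A change of state alters it by terms that decay faster than any power of $k$. Its expansion in $1/k$ has three properties.

(i) \emph{Locality.} Each step in the construction of $\Pi$, $E$, $P$ and the parametrices involves only differentiation and algebraic operations on symbols. In local coordinates, each term of the expansion is therefore a universal polynomial in $\vartheta$, its derivatives and the derivatives of $h$ at $\mathbf x$. Its coefficients depend on $h(\mathbf x)$ and $\mathbf k$.

(ii) \emph{Scaling.} Give weight one to each derivative and weight three to $\vartheta$. By \eqref{dil} and the uniqueness of $Z$, the term of relative order $k^{-j}$ has weight $j$.

(iii) \emph{Evenness.} The reflection $\tau\to-\tau$ exchanges positive and negative frequencies and reverses $p$. Complex conjugation also exchanges the frequencies. Therefore
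\begin{equation}\label{even}
Z[h,-\vartheta]\equiv-\overline{Z[h,\vartheta]},\qquad
W[h,-\vartheta]\equiv W[h,\vartheta].
\end{equation}

By (iii), every term of $\mathcal P$ that contains $\vartheta$ is at least quadratic in it. By (ii), the first such term is of order $k^{-6}$, and it contains no derivatives of $\vartheta$ or $h$. By (i), it can be computed exactly from a flat $h$ and a constant $\vartheta$.

\subsection{Homogeneous case}

Let $h_{ij}=\delta_{ij}$ and let $\vartheta$ be constant. Equation \eqref{evol} gives $\mathcal K=\frac32\tau^2\vartheta-\frac3{16}|\vartheta|^2\tau^5+O(\tau^8)$, where $|\vartheta|^2=\vartheta_{ij}\vartheta_{ij}$. Hence
\begin{equation}\label{bianchi}
\gamma=\exp\Big(\tau^3\vartheta-\frac{|\vartheta|^2}{16}\tau^6\Big)+O(\tau^9).
\end{equation}
For a direction $\mathbf n=\mathbf k/k$, set $A=\vartheta(\mathbf n,\mathbf n)$. Let $V$ be the part of $\vartheta\mathbf n$ orthogonal to $\mathbf n$, and let $T=\varpi\vartheta$. Then
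\begin{equation}
|\vartheta|^2=\tfrac32A^2+2|V|^2+|T|^2 .
\end{equation}

It suffices to consider perturbations depending on $\tau$ and $z=\mathbf n\cdot\mathbf x$, since the directions allowed by the box are dense. The perturbed metric then has two commuting Killing vectors. In areal coordinates \cite{BCIM} it reads
\begin{equation}
\begin{split}
ds^2={}&-N^2d\rho^2+b^2dz^2\\
&+\rho M_{AB}(dy^A+\mathsf A^A)(dy^B+\mathsf A^B),
\end{split}
\end{equation}
with $\det M=1$. The matrices $M$ form a hyperbolic plane of curvature $-\frac12$ for the metric $\tr(M^{-1}dM)^2$, denoted $\langle\cdot,\cdot\rangle$.

The twists $J_A=\rho^2M_{AB}\,{*d\mathsf A^B}$ are constant, so modes with $k\ne0$ do not perturb them. Eliminating $\mathsf A^A$ leaves the two-dimensional Lagrangian
\begin{equation}
\begin{split}
&\rho R_2+\frac{(\nabla\rho)^2}{2\rho}-\frac\rho4\langle\nabla M,\nabla M\rangle-\mathcal V,\\
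&\mathcal V=6H^2\rho+\frac{JM^{-1}J}{2\rho^2}.
\end{split}
\end{equation}
The off-diagonal and trace parts of the metric equation give
\begin{equation}\label{areal}
\partial_z\ln N=\frac\rho4\langle M_\rho,M_z\rangle,\qquad
\partial_\rho\ln\frac bN=N^2\mathcal V,
\end{equation}
where subscripts on $M$ denote derivatives. The equation for $M$ becomes
\begin{equation}\label{map}
\begin{split}
D_\rho M_\rho+\Big(\frac1\rho+N^2\mathcal V\Big)M_\rho
&-\frac NbD_z\Big(\frac NbM_z\Big)\\
&+\frac{2N^2}{\rho}\grad\mathcal V=0 .
\end{split}
\end{equation}
Here $D$ and $\grad$ refer to the hyperbolic plane.

Let $X=\delta M$, written in an orthonormal frame parallel along the background. The first of \eqref{areal} gives $\delta\ln N=\frac\rho4\langle M_\rho,X\rangle$. Introduce the time $ds=(N/b)d\rho$, with derivative denoted by a dot. Linearizing \eqref{map}, we find
\begin{equation}\label{X}
\ddot X+\frac{\dot\rho}{\rho}\dot X+(k^2+\mathcal U)X=0,
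\end{equation}
where
\begin{equation}
\begin{split}
\mathcal U={}&-\tfrac12|\dot M|^2+\tfrac12(1+\rho N^2\mathcal V)\,\dot M\otimes\dot M
+\frac{2b^2}{\rho}\operatorname{Hess}\mathcal V\\
&+b^2(M_\rho\otimes\grad\mathcal V+\grad\mathcal V\otimes M_\rho).
\end{split}
\end{equation}
The field $\varphi$ obeys \eqref{X} with $\mathcal U=0$.

At leading order in $s$, the background \eqref{bianchi} has
\[
\begin{gathered}
\rho=b^2=(Hs)^{-2},\qquad \rho N^2\mathcal V=\tfrac32,\qquad \dot M=3s^2T,\\
|J|^2=9|V|^2/H^4,\qquad \operatorname{Hess}\mathcal V=|J|^2/4\rho^2 .
\end{gathered}
\]
The second line of $\mathcal U$ is $O(s^7)$. Therefore
\begin{equation}\label{U}
\mathcal U=\Big(\frac92|V|^2-\frac92|T|^2+\frac{45}{4}T\otimes T\Big)s^4+O(s^7).
\end{equation}
For axisymmetric $\vartheta$, this agrees with the frequencies in Eqs.~(19) and (23) of \cite{KM11}, once the inflaton is switched off.

We need $\rho(s)$ more accurately. With $c=(\gamma^{zz})^{1/2}$, we have $s=\int_0^\tau c\,d\tau$ and $\rho=c\sqrt\gamma/(H\tau)^2$. Put $\beta=\frac14|V|^2+\frac1{32}|\vartheta|^2$. Up to $O(\tau^9)$, Eq.~\eqref{bianchi} gives
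\begin{equation}
\begin{split}
&\ln c=-\tfrac12A\tau^3+\beta\tau^6,\qquad
\ln\sqrt\gamma=-\tfrac3{32}|\vartheta|^2\tau^6,\\
&\ln(s/\tau)=-\tfrac18A\tau^3+\big(\tfrac17\beta+\tfrac9{896}A^2\big)\tau^6 .
\end{split}
\end{equation}
Write $\rho=f^2/(Hs)^2$, so that $\ln f=\ln(s/\tau)+\frac12\ln(c\sqrt\gamma)$. Using $\tau^3=s^3+\frac38As^6+\dots$, we obtain
\begin{equation}
\begin{split}
f&=1-\tfrac38As^3+f_6s^6+O(s^9),\\
f_6&=-\tfrac3{448}\big(15A^2-16|V|^2+4|T|^2\big).
\end{split}
\end{equation}

The substitution $Y=fX$ adds $-s^2(s^{-2}\dot f)\dot{\;}/f$ to the potential. The cubic term of $f$ does not contribute to it, and we get
\begin{equation}\label{Y}
\ddot Y-\frac2s\dot Y+\big[k^2+\mu s^4+O(s^7)\big]Y=0 .
\end{equation}
Here $\mu=-18f_6$ for $\varphi$. For gravitons, $\mu$ is $-18f_6$ plus the matrix in parentheses in \eqref{U}.

Equation \eqref{Y} has the form \eqref{lin}, so the preceding analysis applies to it. By scaling, the term of relative order $k^{-6}$ is linear in $\mu$, and the $O(s^7)$ remainder affects only later terms. With $w=-iks$, the positive frequency solution to first order in $\mu$ is
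\begin{equation}
\begin{split}
Y=e^{-w}\Big[1+w-\frac{\mu}{k^6}\Big(&\frac{7w^3}{12}+\frac{7w^4}{12}\\
&+\frac{7w^5}{20}+\frac{w^6}{10}\Big)\Big]Y_0,
\end{split}
\end{equation}
as substitution confirms. The coefficient of $s^3$ is
\begin{equation}\label{Y3}
Y_3=\frac{ik^3}{3}\Big(1-\frac{7\mu}{4k^6}\Big)Y_0 .
\end{equation}

It remains to return to the gauge \eqref{metric}, where $X=\delta M-M_\rho\,\delta\rho$. If $u$ has no negative frequencies, neither has $X$. For TT data $q$ we have $u_2=\frac12k^2q$, so $\delta\rho/\rho=O(\tau^3)$ and the gauge correction is $O(\tau^6)$. The factor $f$, the ratio $s/\tau$ and the change of frame are real and equal to $1+O(\tau^3)$.

Hence $Y_0=q$, and $Y_3$ differs from $p/\nu$ by a real operator acting on $q$. This does not affect $\operatorname{Im}Z$. Equations \eqref{W} and \eqref{Y3} then give the symbol of $W$:
\begin{equation}\label{Whom}
\frac{3\hbar}{2\nu k^3}\Big(1+\frac{7\mu}{4k^6}+\dots\Big).
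\end{equation}

\subsection{Inhomogeneous case}

Let $h$ and $\vartheta$ be arbitrary again, and let $A$, $V$, $T$ be the components of $\vartheta(\mathbf x)$ relative to $\mathbf k$. Denote by $\mathcal P^{(0)}$ the spectrum of the background with the same $h$ and with $\vartheta=0$. Properties (i)--(iii) and Eq.~\eqref{Whom} give:

\medskip
\noindent\textbf{Result 2.} \emph{In every Hadamard state, as $k\to\infty$ and uniformly in $\mathbf x$ and $\mathbf n$,}
\begin{align}
\mathcal P_T&=\mathcal P_T^{(0)}+\frac{8\hbar GH^2}{\pi}\frac{\mathcal Q_T}{k^6}+O(k^{-7}),\label{PT}\\
\mathcal P_\varphi&=\mathcal P_\varphi^{(0)}+\frac{\hbar H^2}{4\pi^2}\frac{\mathcal Q_S}{k^6}+O(k^{-7}),
\end{align}
\emph{where}
\begin{align}
\mathcal Q_T={}&\frac9{128}\big(45A^2+64|V|^2+40|T|^2\big)\varpi\nonumber\\
&+\frac{315}{16}\Big(T\otimes T-\frac{|T|^2}{2}\varpi\Big),\label{QT}\\
\mathcal Q_S={}&\frac{27}{128}\big(33A^2-24|\vartheta\mathbf n|^2+4|\vartheta|^2\big).\label{QS}
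\end{align}

For flat $h$, the reference spectra are the scale invariant ones, $\mathcal P_T^{(0)}=(8\hbar GH^2/\pi)\varpi$ and $\mathcal P_\varphi^{(0)}=\hbar H^2/4\pi^2$. For axisymmetric $\vartheta$, Eq.~\eqref{QS} is proportional to $11-90\cos^2\theta+99\cos^4\theta$. A $k^{-6}$ correction with these multipoles was obtained for that homogeneous case in \cite{KM12}.

The first line of \eqref{QT} is the change of intensity. It is positive in every direction wherever $\vartheta\ne0$. Over directions, $A^2$, $|V|^2$ and $|T|^2$ average to $\frac2{15}$, $\frac15$ and $\frac25$ times $|\vartheta|^2$. The mean relative enhancement is therefore $\frac{783}{320}|\vartheta|^2k^{-6}$ for gravitons and $\frac{27}{320}|\vartheta|^2k^{-6}$ for $\varphi$.

The second line of \eqref{QT} is a linear polarization. Let $\mathbf m=(\mathbf e_1+i\mathbf e_2)/\sqrt2$, where $\mathbf e_1,\mathbf e_2$ are orthonormal and orthogonal to $\mathbf n$. The Stokes parameters $Q=\mathcal P_{++}-\mathcal P_{\times\times}$ and $U=2\operatorname{Re}\mathcal P_{+\times}$ change by
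\begin{equation}\label{Stokes}
\Delta(Q+iU)=\frac{315\,\hbar GH^2}{\pi k^6}\,\vartheta(\mathbf m,\mathbf m)^2+O(k^{-7}).
\end{equation}

We can now invert the spectrum. Suppose that $(h,\vartheta)$ and $(h,\tilde\vartheta)$ give the same $k^{-6}$ term at a point. Every complex null vector is a multiple of some $\mathbf m$. Thus \eqref{Stokes} implies
\begin{equation}\label{cone}
(\vartheta-\tilde\vartheta)(\mathbf m,\mathbf m)\,(\vartheta+\tilde\vartheta)(\mathbf m,\mathbf m)=0
\end{equation}
on the whole complex null cone. This cone is irreducible, so one factor vanishes identically on it. A quadratic form vanishing on the cone is a multiple of $h$, and it is zero if it is traceless. Hence $\tilde\vartheta=\pm\vartheta$ at that point.

The scalar spectrum leads to the same conclusion. Indeed, $k^4\mathcal Q_S$ is a quartic polynomial in $\mathbf k$, and on the null cone it reduces to a nonzero multiple of $\vartheta(\mathbf k,\mathbf k)^2$.

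Conversely, let $\tilde\vartheta(\mathbf x)=\pm\vartheta(\mathbf x)$ at every point. The sign is locally constant where $\vartheta\ne0$, and both tensors vanish in the interior of the zero set. By locality and \eqref{even}, all terms of the two symbols agree on the union of these open sets. The union is dense, so they agree everywhere. We have proved:

\medskip
\noindent\textbf{Result 3.} \emph{Consider two quasi-isotropic solutions with the same $h$, each in an arbitrary Hadamard state. The following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{their tensor spectra agree through order $k^{-6}$;}
\item[(b)] \emph{their tensor covariances differ by a smooth kernel;}
\item[(c)] \emph{$\tilde\vartheta(\mathbf x)=\pm\vartheta(\mathbf x)$ at every point.}
\end{enumerate}
\emph{The same holds for the spectra of $\varphi$.}
\medskip

If $\vartheta$ vanishes nowhere, the sign is global. By Friedrich's uniqueness theorem, $h$ and the spectrum then fix the whole inflating solution up to a twofold ambiguity.

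This ambiguity can relate very different histories. In Kasner--de Sitter space, the eigenvalues of $\vartheta$ are proportional to $p_i-\frac13$, where $p_i$ are the Kasner exponents. Reversing the sign exchanges $(1,0,0)$ with $(-\frac13,\frac23,\frac23)$. The first solution emerges from a horizon and the second from a curvature singularity \cite{BPM}. By Result 1 and \eqref{even}, they admit exactly the same frozen spectra.

\section{Concluding remarks}\label{sec:end}

We have shown that the tensor spectrum preserves the spatial distribution of the quasi-isotropic correction, as proposed in \cite{BM}, and that this requires neither a factorized quantum metric, a small inhomogeneity, nor a particular vacuum. The full quantum theory also changes the form of the effect. The spectrum always contains the scale invariant vacuum term, and its freely adjustable part is a smooth kernel. The unavoidable memory lies in a power-law tail fixed by the geometry.

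The size of this tail has a simple meaning. The ratio $|\vartheta|/k^3$ is the distortion of the metric when the mode $k$ crosses the horizon. The distortion then decays as $a^{-3}$, while its square remains recorded in the frozen spectrum. There is no conflict with the no-hair theorems, which concern fixed physical scales.

Our results hold for constant $H$, without a radiation fluid, and to linear order in the quantum perturbations. We have not treated the slow-roll corrections considered in \cite{BM}. Results 2 and 3 are asymptotic in $k$. On a finite band of wave numbers the state-dependent term can hide the tail, so an observational use would need a further assumption on the state.

The sign of $\vartheta$ can only reside in $\operatorname{Re}Z$, the phase of the wave function, which is odd by \eqref{even}. Whether interactions transfer it to higher correlators of the frozen metric is left open.

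\end{document}
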